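# Time correlations of arbitrary local observables in the kicked Ising chain

Claude

*Autonomous unpublished manuscript*

### Gaussian decay in the odd sector and a $1/t$ tail in the even sector

**Abstract.** Prosen showed that the infinite-temperature correlations of the Ising chain in a kicked transverse field approach their saturation values as $t^{-3/2}$, for observables in a certain Lie algebra. We remove the restriction to this algebra and treat all local observables. For observables that are odd under the global spin flip we obtain exact formulae, valid at all times, in terms of Jacobi theta functions. Every nonzero odd observable decays as a Gaussian, with one explicit rate. For even observables we prove that a term $W/t$ precedes the $t^{-3/2}$ term. The coefficient $W$ is an explicit integral, which is generically positive off the critical line and vanishes on it.

## 1. Introduction

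The ergodic properties of an infinite quantum system are read off from the decay of its time correlations, or equivalently from the spectral measures of its Heisenberg propagator. Even in solvable models these are usually known only for selected observables. A decay law found in one invariant subspace need not hold in the others.

Prosen [1] solved this spectral problem for the kicked Ising chain inside the Lie algebra generated by $\sum_j\sigma^x_j\sigma^x_{j+1}$ and $\sum_j\sigma^z_j$. He found conserved charges, two bands of continuous spectrum, and a $t^{-3/2}$ approach to saturation. The algebra consists of fermion bilinears. It contains neither the order parameter $\sum_j\sigma^x_j$ nor $\sum_j\sigma^z_j\sigma^z_{j+1}$. Later exact results for circuits concern, for example, bilinears in the bulk [2], boundary operators [3] and dual-unitary gates [4].

More is known in a static field. There the infinite-temperature autocorrelation of $\sigma^x$ is a Gaussian times a theta function [5,6], and it obeys bilinear equations of Toda type [7]. These are the closest predecessors of our results on odd observables. The elliptic structure that we use also appears in two-periodic Aztec diamonds, where powers of a $2\times2$ matrix symbol are factorized by a linear flow on an elliptic curve [8,9]. A $1/t$ tail related to ours occurs in the golden-rule self-energy of one-dimensional fermions [10].

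In this paper we consider the Floquet map of [1],
$$
U=\exp\Big(-\tfrac{i\alpha}{2}\sum_j\sigma^x_j\sigma^x_{j+1}\Big)\exp\Big(-\tfrac{i\beta}{2}\sum_j\sigma^z_j\Big),\qquad 0<\alpha,\beta<\tfrac{\pi}{2}.
$$
All other angles that are not multiples of $\pi/2$ reduce to these by Pauli transformations. We write $a(m)=U^{-m}aU^m$ and denote the normalized trace by $\langle\cdot\rangle$. For a traceless, finitely supported $a$ with translates $a_x$, the autocorrelation function of $A=\sum_xa_x$ is
$$
C_A(m)=\sum_x\langle a_x^\dagger\,a(m)\rangle .
$$
It is the sum of the contributions from the parts of $a$ that are even and odd under conjugation by $\prod_j\sigma^z_j$. We determine the long-time behaviour of both parts for every $a$.

Section 2 fixes the fermionic description. In Section 3 we compute the order-parameter autocorrelation, which for $\alpha=\beta$ is exactly $(\cos\alpha)^{m^2}$. In Section 4 we express all odd correlations as Pfaffians whose size does not grow with time, and deduce their common Gaussian rate. In Section 5 we prove $C_A(m)=D_A+W_A/m+O(m^{-3/2})$ for even $A$. To our knowledge these results are new, and we know of no counterpart of Section 4 for arbitrary observables even in a static field.

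## 2. Algebraic properties of the full operator space

We work on the open chain $-L\le j\le L$. The dynamics has a strict light cone, so every correlation below is independent of $L$ once $L$ is large. Put
$$
\mu_{2j}=\prod_{l<j}\sigma^z_l,\quad \mu_{2j+1}=\sigma^x_j,\qquad
\gamma_{2j}=\mu_{2j}\sigma^x_j,\quad\gamma_{2j+1}=\mu_{2j}\sigma^y_j .
$$
The $\gamma_n$ are Majorana operators, and $\mu_n$ equals $\prod_{i<n}\gamma_i$ up to a phase. Moreover $\sigma^z_j=-i\gamma_{2j}\gamma_{2j+1}$ and $\sigma^x_j\sigma^x_{j+1}=-i\gamma_{2j+1}\gamma_{2j+2}$.

Let $V$ be the space of finitely supported sequences on $\mathbb Z$, with basis $e_n$ and bilinear form $(\xi,\eta)=\sum_n\xi_n\eta_n$. For $\gamma(\xi)=\sum_n\xi_n\gamma_n$ one has $U^{-1}\gamma(\xi)U=\gamma(R\xi)$, with $R=R_\beta R_\alpha$. The layer $R_\theta$ acts by
$$
e_n\mapsto c_\theta e_n-s_\theta e_{n+1},\qquad e_{n+1}\mapsto s_\theta e_n+c_\theta e_{n+1},
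\tag{2.1}
$$
for even $n$ in $R_\beta$ and for odd $n$ in $R_\alpha$. Here $c_\theta=\cos\theta$ and $s_\theta=\sin\theta$.

The ordered monomials $\gamma_I$ are orthonormal, and
$$
\langle\gamma_I^\dagger\,\gamma_J(m)\rangle=\det (R^m)_{IJ}\quad\text{if }|I|=|J|,
\tag{2.2}
$$
while the correlation vanishes if $|I|\ne|J|$. The algebra of [1] is, apart from the identity, the sector of degree two.

Even local observables are polynomials in finitely many $\gamma_n$. Odd local observables are such polynomials multiplied by a string, for which we may take either $\mu_0$ or $\mu_1$.

An odd Pauli product supported on the sites $j,\dots,j'$ has degree between $2(L+j)+1$ and $2(L+j')+1$. By (2.2), *odd observables supported in disjoint intervals are uncorrelated at all times.* For odd $A$, the sum defining $C_A(m)$ therefore has a number of terms that is bounded independently of $m$.

The string $\mu_n$ anticommutes with $\gamma_{n-1}\gamma_n$ and commutes with all other generators in $U$. Hence $G_1=\mu_n(1)\mu_n$ equals $\exp(\theta\gamma_{n-1}\gamma_n)$, up to conjugation by one layer, where $\theta$ is the angle on that bond. This is a product of two linear forms $\gamma(\xi)$. It follows that
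$$
G_m:=\mu_n(m)\mu_n=G_1(m-1)\cdots G_1(1)\,G_1
\tag{2.3}
$$
is a local operator and a product of $2m$ linear forms.

## 3. Time correlations of the order and disorder parameters

Define
$$
X_m=\langle\sigma^x_0(m)\sigma^x_0\rangle,\qquad Y_m=\langle\mu_0(m)\mu_0\rangle .
$$
By Section 2, $X_m=C_A(m)$ for $A=\sum_j\sigma^x_j$.

Let $[T]_n$ be the principal minor of a matrix $T$ on the indices $i<n$. By (2.2) and translation invariance, $[R^m]_n$ equals $X_m$ for odd $n$ and $Y_m$ for even $n$. Multiplying $T$ on either side by $R_\alpha^{\pm1}$ leaves $[T]_n$ unchanged for odd $n$. The same holds for $R_\beta^{\pm1}$ and even $n$.

For $m\ge1$ take $M=R_\alpha R^{m-1}$. These rules give
$$
X_{m-1}=[M]_1,\quad X_m=[R_\beta M]_1=[MR_\beta]_1,\quad X_{m+1}=[R_\beta MR_\beta]_1,\quad Y_m=[M]_0=[M]_2 .
$$
For $i,j\in\{0,1\}$, let $d_{ij}$ be the minor of $M$ with rows $\{n<0\}\cup\{i\}$ and columns $\{n<0\}\cup\{j\}$. By linearity in the last row and column,
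$$
\begin{aligned}
X_{m-1}&=d_{00},\qquad X_m=c_\beta d_{00}+s_\beta d_{10}=c_\beta d_{00}-s_\beta d_{01},\\
X_{m+1}&=c_\beta^2d_{00}+c_\beta s_\beta(d_{10}-d_{01})-s_\beta^2d_{11}.
\end{aligned}
$$
Therefore $X_{m+1}X_{m-1}-X_m^2=-s_\beta^2\det d$. The Desnanot–Jacobi identity gives $\det d=[M]_0[M]_2=Y_m^2$. Repeating the argument with $R^{m-1}R_\beta$ and the indices $-1,0$, we obtain
$$
X_{m+1}X_{m-1}=X_m^2-s_\beta^2Y_m^2,\qquad
Y_{m+1}Y_{m-1}=Y_m^2-s_\alpha^2X_m^2,
\tag{3.1}
$$
with $X_0=Y_0=1$, $X_1=c_\beta$ and $Y_1=c_\alpha$. These are discrete-time analogues of Perk's equations [7].

To solve them, define a modulus $k\in(0,1]$ and an argument $u\in(0,K)$ by
$$
k=\frac{\min(s_\alpha,s_\beta)}{\max(s_\alpha,s_\beta)},\qquad \operatorname{sn}u=\max(s_\alpha,s_\beta).
$$
We use the standard theory of Jacobi functions [11], with quarter periods $K,K'$ and nome $q$. Let $H,\Theta,\Theta_1$ be $\theta_1,\theta_4,\theta_3$ at argument $\pi\zeta/2K$. Then $\operatorname{sn}=H/(\sqrt k\,\Theta)$, and $\Theta\operatorname{dn}$ is proportional to $\Theta_1$. For $k=1$ we set $K=\infty$, $K'=\pi/2$, $q=1$, $H=\sinh$, $\Theta=\cosh$ and $\Theta_1=1$.

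Put
$$
\rho=e^{-\Gamma}=\frac{\Theta(0)}{\Theta(u)}\in(0,1),\qquad F_m=\rho^{m^2}\,\frac{\Theta(mu)}{\Theta(0)} .
$$
With $\mathcal D=1-k^2\operatorname{sn}^2u\operatorname{sn}^2\zeta$, the addition formulae read
$$
\begin{aligned}
\Theta(\zeta+u)\Theta(\zeta-u)\Theta(0)^2&=\Theta(\zeta)^2\Theta(u)^2\,\mathcal D,\\
\mathcal D\operatorname{cn}(\zeta+u)\operatorname{cn}(\zeta-u)&=\operatorname{cn}^2\zeta-\operatorname{sn}^2u\operatorname{dn}^2\zeta,\\
\mathcal D\operatorname{dn}(\zeta+u)\operatorname{dn}(\zeta-u)&=\operatorname{dn}^2\zeta-k^2\operatorname{sn}^2u\operatorname{cn}^2\zeta .
\end{aligned}
$$
At $\zeta=mu$ the first gives $F_{m+1}F_{m-1}=\mathcal DF_m^2$. For $\alpha\le\beta$, the other two then show that $F_m\operatorname{cn}(mu)$ and $F_m\operatorname{dn}(mu)$ satisfy (3.1) with the correct initial values.

The recursion determines its solution as long as no term vanishes. This is the case if $k=1$ or $u/K$ is irrational, and the remaining values follow by continuity. We have proved:

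**Theorem 1.** *For $\alpha\le\beta$ and all $m\ge 0$,*
$$
X_m=e^{-\Gamma m^2}\frac{\Theta(mu)}{\Theta(0)}\operatorname{cn}(mu),\qquad
Y_m=e^{-\Gamma m^2}\frac{\Theta(mu)}{\Theta(0)}\operatorname{dn}(mu).
\tag{3.2}
$$
*For $\alpha\ge\beta$ the two right-hand sides are interchanged. For $\alpha=\beta$ both equal $(\cos\alpha)^{m^2}$.*

As $u\to0$ at fixed $mu$, the exponent $\Gamma m^2$ tends to $(mu)^2\Theta''(0)/2\Theta(0)$, and we recover the form of the static result [6]. As $\alpha=\beta\to\pi/2$ the correlation vanishes after one kick, in agreement with dual unitarity [4].

## 4. Time correlations and spectral measures of general odd observables

We first assume $\alpha\le\beta$ and use the string $\mu=\mu_0$, which ends on a bond with the smaller angle. Then
$$
\langle G_m\rangle=\rho^{m^2}\,\Theta_1(mu)/\Theta_1(0)>0 .
\tag{4.1}
$$
Let $V_+$ and $V_-$ be spanned by the $e_n$ with $n\ge0$ and $n<0$, respectively. We shall compute the projection onto $V_+$ along $R^mV_-$, and then show that it determines every odd correlation.

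**The one-particle problem on a torus.** Write $\zeta_+=\zeta+u$ and define
$$
z=k\operatorname{sn}\zeta\operatorname{sn}\zeta_+,\qquad\lambda=\operatorname{sn}\zeta_+/\operatorname{sn}\zeta,
$$
$$
\psi_{2j}=z^j\operatorname{cn}\zeta,\quad\psi_{2j+1}=z^j\operatorname{sn}\zeta\operatorname{dn}\zeta_+,\qquad
\chi_{2j}=z^{-j}\frac{\operatorname{dn}\zeta}{\operatorname{sn}\zeta},\quad
\chi_{2j+1}=z^{-j}\frac{\operatorname{cn}\zeta_+}{\operatorname{sn}\zeta\operatorname{sn}\zeta_+}.
$$
The pair $(z,\lambda)$ is the usual elliptic parametrization of the Ising dispersion relation [12].

We have $(c_\beta,s_\beta)=(\operatorname{cn}u,\operatorname{sn}u)$ and $(c_\alpha,s_\alpha)=(\operatorname{dn}u,k\operatorname{sn}u)$. The addition formulae
$$
\begin{aligned}
\operatorname{cn}\zeta_+&=c_\beta\operatorname{cn}\zeta-s_\beta\operatorname{sn}\zeta\operatorname{dn}\zeta_+, &
\operatorname{cn}\zeta&=c_\beta\operatorname{cn}\zeta_++s_\beta\operatorname{sn}\zeta_+\operatorname{dn}\zeta,\\
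\operatorname{dn}\zeta_+&=c_\alpha\operatorname{dn}\zeta-ks_\alpha\operatorname{sn}\zeta\operatorname{cn}\zeta_+, &
\operatorname{dn}\zeta&=c_\alpha\operatorname{dn}\zeta_++ks_\alpha\operatorname{sn}\zeta_+\operatorname{cn}\zeta
\end{aligned}
$$
describe the two layers. The first line says that the $\beta$ rotation (2.1) takes $(\psi_0,\psi_1)$ to $(\psi_0',\psi_1')=(\operatorname{cn}\zeta_+,\operatorname{sn}\zeta_+\operatorname{dn}\zeta)$. The second says that the $\alpha$ rotation takes $(\psi_1',z\psi_0')$ to $\lambda(\psi_1,\psi_2)$. Thus the map $\xi\mapsto\hat\xi=\sum_n\xi_n\psi_n$ satisfies
$$
\widehat{R\xi}=\lambda\hat\xi .
$$

Let $\mathcal P_0=\{0,-u\}$ and $\mathcal P_1=\{iK',iK'-u\}$, and let $\operatorname{Res}_s$ denote the sum of residues over $\mathcal P_s$. Let $\mathcal V$ be the space of meromorphic functions that change sign under $\zeta\to\zeta+2K$ and under $\zeta\to\zeta+2iK'$, and whose poles lie in $\mathcal P_0\cup\mathcal P_1$ modulo periods. For $k=1$ the condition involving $2K$ is replaced by decay as $\operatorname{Re}\zeta\to\pm\infty$.

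Let $\mathcal V_+$ and $\mathcal V_-$ consist of the functions in $\mathcal V$ that are regular on $\mathcal P_0$ and on $\mathcal P_1$, respectively. By Liouville's theorem $\mathcal V_+\cap\mathcal V_-=0$.

All $\psi_n$ and $\chi_n$ lie in $\mathcal V$. Their orders of vanishing are:

| | $0$ | $-u$ | $iK'$ | $iK'-u$ |
|---|---|---|---|---|
| $\psi_n$ | $\lceil n/2\rceil$ | $\lfloor n/2\rfloor$ | $-\lfloor n/2\rfloor-1$ | $-\lceil n/2\rceil$ |
| $\chi_n$ | $-\lfloor n/2\rfloor-1$ | $-\lceil n/2\rceil$ | $\lceil n/2\rceil$ | $\lfloor n/2\rfloor$ |

The elliptic function $\chi_i\psi_j$ is therefore regular on $\mathcal P_0$ for $j>i$, and on $\mathcal P_1$ for $j<i$. For $i=j$ it equals $\operatorname{cn}\operatorname{dn}/\operatorname{sn}$ at $\zeta$ or at $\zeta_+$, so that $\operatorname{Res}_0\chi_i\psi_i=1$. The residue theorem now gives
$$
\xi_i=\operatorname{Res}_0\,\chi_i\hat\xi=-\operatorname{Res}_1\,\chi_i\hat\xi .
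\tag{4.2}
$$

In particular the $\psi_n$ are linearly independent. The $2r$ functions $\psi_{-2r},\dots,\psi_{-1}$ lie in $\mathcal V_-$, so their principal parts on $\mathcal P_0$ are independent and span all principal parts of order at most $r$. The same holds for $\psi_0,\dots,\psi_{2r-1}$ on $\mathcal P_1$. Hence $\xi\mapsto\hat\xi$ is an isomorphism of $V$ onto $\mathcal V$ that takes $V_\pm$ onto $\mathcal V_\pm$.

**The projection.** Define
$$
E_0(\zeta)=\frac{\Theta(\zeta)}{\Theta(\zeta+u)},\qquad
E_1(\zeta)=\frac{H(\zeta)}{H(\zeta+u)},\qquad
g_m(\zeta)=\frac{H'(0)\,\Theta_1(\zeta+mu)}{H(\zeta)\,\Theta_1(mu)} .
$$
The last function is the genus-one Szegő kernel [13]. We have $\lambda=E_0/E_1$, and $E_s$ is regular and nonzero on $\mathcal P_s$:
$$
E_0(0)=\rho,\quad E_0(-u)=\rho^{-1},\quad E_1(iK')=e^{i\pi u/2K}\rho,\quad E_1(iK'-u)=e^{i\pi u/2K}\rho^{-1}.
\tag{4.3}
$$

Under a shift by $2K$, $H$ changes sign and $\Theta,\Theta_1$ are unchanged. Under a shift by $2iK'$, $H$ and $\Theta$ acquire the factor $-q^{-1}e^{-i\pi\zeta/K}$, and $\Theta_1$ acquires its negative. Consequently
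$$
\mathcal K(\zeta,\zeta')=\big(E_0(\zeta)/E_0(\zeta')\big)^m\,g_m(\zeta-\zeta')
$$
is doubly antiperiodic in each variable. Near the diagonal it equals $1/(\zeta-\zeta')$ plus a regular term.

For $f\in\mathcal V$, the residue theorem in $\zeta'$ gives
$$
f=f_0+f_1,\qquad f_s(\zeta)=\operatorname{Res}_s^{\zeta'}\,\mathcal K(\zeta,\zeta')f(\zeta').
\tag{4.4}
$$
The function $f_1$ is regular on $\mathcal P_0$, and $E_0^{-m}f_0$ is regular on $\mathcal P_1$. Thus $f_1\in\mathcal V_+$ and $f_0\in\lambda^m\mathcal V_-$. If $f$ lies in both of these subspaces, then both residue sums in (4.4) vanish, so $f=0$.

This proves $V=V_+\oplus R^mV_-$. The projection $\Pi$ onto $V_+$ along $R^mV_-$ is the map $f\mapsto f_1$.

For $s,t\in\{0,1\}$ define
$$
T^{st}_{ij}=(-1)^s\operatorname{Res}_s^{\zeta}\operatorname{Res}_t^{\zeta'}\;
\chi_i(\zeta)\left(\frac{E_s(\zeta)}{E_t(\zeta')}\right)^{m}g_m(\zeta-\zeta')\,\psi_j(\zeta'),
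\tag{4.5}
$$
with the residue in $\zeta'$ taken first. Equations (4.2) and (4.4), together with $\lambda=E_0/E_1$, give
$$
(R^{sm}e_i,(1-\Pi)e_j)=T^{s0}_{ij},\qquad (R^{sm}e_i,\Pi R^me_j)=T^{s1}_{ij}.
\tag{4.6}
$$

The contours in (4.5) have been chosen so that *the orders of all poles are independent of $m$*. Each residue therefore involves a fixed number of derivatives. Derivatives of $E_s^{\pm m}$ produce polynomials in $m$. Derivatives of $g_m$ produce analytic periodic functions of the real variable $mu$, since $\Theta_1>0$ on the real axis. By (4.3), each $T^{st}_{ij}$ is a finite sum of terms
$$
\rho^{2lm}\,m^p\,f(mu),\qquad l\in\{-1,0,1\},\quad p=0,1,2,\dots,
\tag{4.7}
$$
where $f$ is real-analytic and $4K$-periodic. For $k=1$ it is constant.

**Wick's theorem.** Put
$$
B(\xi,\eta)=\langle\gamma(\xi)\gamma(\eta)G_m\rangle/\langle G_m\rangle .
$$
The trace of a product of linear forms is the Pfaffian of their pair contractions. Using (2.3) and taking the Schur complement of the block that belongs to $G_m$, we obtain
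$$
\langle\gamma(\xi_1)\cdots\gamma(\xi_{2r})G_m\rangle=\langle G_m\rangle\operatorname{Pf}\big[B(\xi_i,\xi_j)\big]_{i<j}.
\tag{4.8}
$$

It remains to find $B$. Let $P_m$ be the orthogonal projection onto $R^mV_+$, and let $S_m=2P_m-1$. Conjugation by $\mu$ acts on linear forms as $\pm S_0$, so $G_m\gamma(\eta)=\gamma(S_mS_0\eta)G_m$. Cyclicity of the trace gives $B(\xi,S_mS_0\eta)=B(\eta,\xi)$. By the anticommutation relations,
$$
B\big(\xi,(1+S_mS_0)\eta\big)=2(\xi,\eta).
\tag{4.9}
$$

The matrix $\Pi-P_0$ has finitely many nonzero entries, so $\Pi^T$ also acts on $V$. The definition of $\Pi$ implies
$$
P_0\Pi=\Pi,\qquad P_m\Pi=P_m,\qquad P_0\Pi^T=P_0,\qquad P_m\Pi^T=\Pi^T .
$$
From these relations,
$$
S_0(1+\Pi-\Pi^T)=\Pi+\Pi^T-1,\qquad (P_0+P_m-1)(\Pi+\Pi^T-1)=1 .
$$
Since $1+S_mS_0=2(P_0+P_m-1)S_0$, we get $(1+S_mS_0)(1+\Pi-\Pi^T)=2$. Equation (4.9) then yields
$$
B(\xi,\eta)=(\xi,\eta)+(\xi,\Pi\eta)-(\eta,\Pi\xi).
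$$
By (4.6), with $i\ne j$ in the first and third formulae,
$$
\begin{aligned}
B(e_i,e_j)&=T^{00}_{ji}-T^{00}_{ij},\\
B(e_i,R^me_j)&=T^{01}_{ij}+T^{10}_{ji},\\
B(R^me_i,R^me_j)&=T^{11}_{ij}-T^{11}_{ji}.
\end{aligned}
\tag{4.10}
$$
The free propagator $(e_i,R^me_j)$, which decays only as a power, has cancelled from the second line.

Every odd local observable is a finite combination of operators $\gamma_J\mu$, and equally of operators $\mu\gamma_I$. For $a=\gamma_J\mu$ and $a'=\mu\gamma_I$ we have $\langle a(m)a'\rangle=\langle\gamma_I\gamma_J(m)G_m\rangle$. Hence
$$
\langle a(m)a'\rangle=e^{-\Gamma m^2}\,\frac{\Theta_1(mu)}{\Theta_1(0)}\,\operatorname{Pf}\big[B(\xi_r,\xi_{r'})\big]_{r<r'},
\tag{4.11}
$$
where the list $(\xi_r)$ consists of $e_i$ for $i\in I$, followed by $R^me_j$ for $j\in J$. The size of the Pfaffian does not depend on $m$.

As a check, take $I=J=\{0\}$. Then $T^{10}_{00}=0$, while the simple poles at $\zeta=0$ and $\zeta'=iK'$ give $T^{01}_{00}=\operatorname{cn}(mu)/\operatorname{dn}(mu)$. This reproduces the ratio $X_m/Y_m$ in (3.2).

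For $\alpha>\beta$ we take $\mu=\mu_1$, for which (4.1) holds again, and replace $e_n$ by $e_n'=R_\alpha^{-1}e_{n+1}$. In this orthonormal basis $R$ has the previous form with $\alpha$ and $\beta$ interchanged. The vectors $e'_n$ with $n\ge0$ span the same space as the $e_n$ with $n\ge1$, which is the half-space defined by $\mu_1$. The derivation therefore applies unchanged.

**Asymptotics.** By (4.7), (4.10) and (4.11), any odd correlation is a finite sum
$$
\langle a(m)a'\rangle=\sum_{l,p}e^{-\Gamma(m^2+2lm)}\,m^p\,f_{lp}(mu),\qquad m\ge0,
\tag{4.12}
$$
with integers $l$ and $p\ge0$, and with real-analytic periodic functions $f_{lp}$.

Discard the terms for which $f_{lp}(mu)=0$ for all $m\ge0$. If any terms remain, choose the smallest $l$ and then the largest $p$. The sum equals
$$
e^{-\Gamma(m^2+2lm)}\,m^p\,\big(f_{lp}(mu)+O(1/m)\big).
$$
A rotation of the circle returns arbitrarily close to each point of an orbit, so $\limsup_m|f_{lp}(mu)|>0$.

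By Section 2, the same reasoning applies to $C_A(m)$. This function cannot vanish identically when $A\ne0$, because $C_A(0)$ is the squared norm of $A$. We have proved:

**Theorem 2.** *Every correlation of two odd local observables is given exactly by linear combinations of (4.11), and has the form (4.12). It either vanishes for all $m\ge0$, or it is $O(e^{-\Gamma m^2+cm})$ for some $c$ and this Gaussian rate is sharp. In particular, for every nonzero odd $A$,*
$$
\limsup_{m\to\infty}\frac{\log|C_A(m)|}{m^2}=-\Gamma=-\log\frac{\Theta(u)}{\Theta(0)} .
$$

The spectral density $\frac1{2\pi}\sum_{m\in\mathbb Z}C_A(m)e^{-im\vartheta}$ is therefore a nonzero entire function of $\vartheta$. *The spectral measure of every nonzero odd $A$ is equivalent to Lebesgue measure on the whole circle.* It has no atoms, gaps or band-edge singularities.

## 5. Asymptotic results for general even observables

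Let $a$ be even and traceless, and let $\Omega$ be a finite interval containing its Majorana indices. Write $a=\sum_Na^{(N)}$, with $a^{(N)}\in\Lambda^N\mathbb C^\Omega$ and $N=2,4,\dots$. By (2.2),
$$
C_A(m)=\sum_N\sum_x\big\langle a^{(N)},\Lambda^NM\,a^{(N)}\big\rangle,\qquad M_{ij}=(R^m)_{i+2x,\,j}\quad(i,j\in\Omega).
\tag{5.1}
$$
Only $|x|\le m+O(1)$ contributes. The constants below may depend on $\alpha,\beta$ and $a$. We first assume $\alpha\ne\beta$.

**Bloch waves.** On sequences with $b_{n+2}=e^{i\varphi}b_n$, the map $R$ acts as
$$
R(\varphi)=\begin{pmatrix}c_\beta&s_\beta\\-s_\beta&c_\beta\end{pmatrix}
\begin{pmatrix}c_\alpha&-s_\alpha e^{-i\varphi}\\ s_\alpha e^{i\varphi}&c_\alpha\end{pmatrix}.
$$
Its eigenvalues are $e^{\pm i\omega}$, where $\cos\omega=\kappa+\kappa'\cos\varphi$, $\kappa=c_\alpha c_\beta$ and $\kappa'=s_\alpha s_\beta$. The function $\omega$ is analytic with values in $(0,\pi)$, and $2\omega$ is the band function of [1].

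Let $b(\varphi)$ be the Bloch wave with eigenvalue $e^{-i\omega}$, normalized by $|b_0|^2+|b_1|^2=1$ and restricted to $\Omega$. With $v=x/m$,
$$
M=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,b\,b^\dagger\,e^{im(v\varphi-\omega)}+\text{c.c.}
\tag{5.2}
$$

Differentiating the dispersion relation twice gives
$$
\omega''\sin^3\omega=\kappa'\big[(1-\kappa^2-\kappa'^2)\cos\varphi-\kappa\kappa'(1+\cos^2\varphi)\big].
$$
The bracket is quadratic in $\cos\varphi$. It equals $\sin^2(\alpha-\beta)>0$ at $\varphi=0$ and $-\sin^2(\alpha+\beta)<0$ at $\varphi=\pi$. Thus $\omega''$ has exactly two zeros $\pm\varphi_*$, both simple. Put $v_*=\omega'(\varphi_*)$. For $|v|<v_*$ the equation $\omega'(\varphi)=v$ has exactly two solutions $\varphi_1,\varphi_2$, which merge as $|v|\to v_*$.

**A uniform stationary-phase estimate.** We take $v\ge0$, the case $v<0$ being symmetric. Define
$$
\delta=v_*-v,\qquad\varepsilon=\max(|\delta|^{1/2},m^{-1/3}),\qquad\nu=m\varepsilon^3\ge1 .
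$$
For $\delta\ge m^{-2/3}$ put
$$
w_l=\frac{\exp\big(im(v\varphi_l-\omega(\varphi_l))-\frac{i\pi}{4}\operatorname{sgn}\omega''(\varphi_l)\big)}{\sqrt{2\pi m|\omega''(\varphi_l)|}},\qquad I_f=\sum_{l=1}^2w_lf(\varphi_l).
$$
For $\delta<m^{-2/3}$ put $I_f=0$.

We claim that, if $f$ is smooth and periodic and vanishes at $\varphi_*$ to order at least $r\in\{0,1,2\}$, then
$$
\int\frac{d\varphi}{2\pi}\,f\,e^{im(v\varphi-\omega)}=I_f+O(\varepsilon^{1+r}\nu^{-3/2}),\qquad I_f=O(\varepsilon^{1+r}\nu^{-1/2}).
\tag{5.3}
$$

The second estimate follows from $|\varphi_l-\varphi_*|=O(\varepsilon)$ and $|\omega''(\varphi_l)|\asymp\varepsilon$. If $\varepsilon$ is bounded away from zero, the first is ordinary stationary or non-stationary phase [14].

For small $\varepsilon$, write $v_*-\omega'(\varphi)=(\varphi-\varphi_*)^2g(\varphi)$ on one period centred at $\varphi_*$. Here $g$ is smooth and strictly positive. Substitute $\varphi=\varphi_*+\varepsilon t$. The $t$-derivative of the phase is $\nu(t^2g-\delta/\varepsilon^2)$, with $|\delta|/\varepsilon^2\le1$. Split the integral with a smooth cutoff at a large fixed $|t|$.

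In the outer region, $|\partial_t^nf|=O(\varepsilon^r|t|^{r-n})$, and each integration by parts gains a factor $\nu^{-1}|t|^{-3}$. There are no boundary terms, by periodicity. Two integrations give $O(\varepsilon^{1+r}\nu^{-2})$.

In the inner region, $\varepsilon^{-r}f$ has bounded $t$-derivatives, and there are three cases.

- If $|\delta|<m^{-2/3}$, then $\nu=1$ and the trivial bound suffices.
- If $\delta=-\varepsilon^2$, there is no stationary point, and the integral is $O(\varepsilon^{1+r}\nu^{-2})$.
- If $\delta=\varepsilon^2$, there are two stationary points, nondegenerate uniformly in $\varepsilon$. Stationary phase with parameter $\nu$ gives $I_f+O(\varepsilon^{1+r}\nu^{-3/2})$.

This proves (5.3).

**Degrees $N\ge4$.** Let $M_0$ be the result of replacing the integral in (5.2) by its leading term $I_{bb^\dagger}$. For $\delta\ge m^{-2/3}$, writing $b^{(l)}=b(\varphi_l)$,
$$
M_0=\sum_{l=1}^2w_l\,b^{(l)}b^{(l)\dagger}+\text{c.c.}
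$$
This matrix has rank at most four.

Near the front we need the additional smallness that comes from antisymmetry. Let $\Delta$ act as $1$ on the span of $b(\varphi_*)$ and $\bar b(\varphi_*)$, and as $\varepsilon$ on its orthogonal complement. Then $\|\Lambda^N\Delta\|=O(\varepsilon^{N-2})$.

Write $M=\Delta M'\Delta$ and $M_0=\Delta M_0'\Delta$. Each block of $\Delta^{-1}bb^\dagger\Delta^{-1}$ is $\varepsilon^{-r}$ times a function vanishing to order at least $r$ at $\varphi_*$. By (5.3),
$$
\|M_0'\|=O(\varepsilon\nu^{-1/2}),\qquad\|M'-M_0'\|=O(\varepsilon\nu^{-3/2}).
$$
Since $\varepsilon$ is bounded and $\nu\ge1$, for $N\ge4$ we obtain
$$
\|\Lambda^NM-\Lambda^NM_0\|=O\big(\varepsilon^{2N-4}\,\varepsilon^N\nu^{-N/2-1}\big)=O(m^{-3}\varepsilon^{-1}).
$$
The values of $\delta$ are spaced by $1/m$, so $\sum_x\varepsilon^{-1}=O(m)$. Replacing $M$ by $M_0$ in all terms of (5.1) with $N\ge4$ thus costs only $O(m^{-2})$.

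For $N>4$ we have $\Lambda^NM_0=0$. For $N=4$ each of the four modes occurs exactly once, and their coefficients multiply to $|w_1w_2|^2$. The oscillating phases therefore cancel:
$$
\big\langle a^{(4)},\Lambda^4M_0\,a^{(4)}\big\rangle=\frac{h(v)}{m^2},\qquad
h(v)=\frac{\big|\big\langle b^{(1)}\wedge b^{(2)}\wedge\bar b^{(1)}\wedge\bar b^{(2)},\,a^{(4)}\big\rangle\big|^2}{4\pi^2\,|\omega''(\varphi_1)\,\omega''(\varphi_2)|}.
\tag{5.4}
$$

Near an endpoint, $\varphi_1$ and $\varphi_2$ are analytic in $\sqrt\delta$. The numerator in (5.4) is $O(\delta^2)$ and the denominator is of exact order $\delta$. Hence $h$ is analytic in $\sqrt\delta$ there, and $h=O(\delta)$. As $h$ is also analytic in the interior, it has bounded variation.

The $O(m^{1/3})$ sites with $0<\delta<m^{-2/3}$ would contribute only $O(m^{-7/3})$, so they may be included in the sum. Comparing the sum with its Riemann integral gives
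$$
\frac1{m^2}\sum_{|x|<v_*m}h(x/m)=\frac{W_A}{m}+O(m^{-2}),\qquad W_A=\int_{-v_*}^{v_*}h(v)\,dv .
\tag{5.5}
$$

For example, take $a=\sigma^z_0\sigma^z_1=-\gamma_0\gamma_1\gamma_2\gamma_3$. At $v=0$ the stationary points are $0$ and $\pi$. The vectors $b(0),\bar b(0)$ span all vectors of the form $(y,y)$ with $y\in\mathbb C^2$, and $b(\pi),\bar b(\pi)$ span all $(y,-y)$. The four vectors form a basis of $\mathbb C^4$, so $h(0)>0$ and $W_A>0$.

**The critical line.** For $\alpha=\beta$ the two eigenvalues join into one analytic branch of period $4\pi$, given by $\sin(\omega/2)=s_\alpha\sin(\varphi/2)$. The eigenprojection $(R(\varphi)-e^{i\omega})/(e^{-i\omega}-e^{i\omega})$ is analytic, because $R(\varphi)=1$ at the simple zeros of $\sin\omega$. Formula (5.2) holds with the integral taken over $[0,4\pi]$ and without the conjugate term.

The velocity is
$$
\omega'=\frac{s_\alpha\cos(\varphi/2)}{\sqrt{c_\alpha^2+s_\alpha^2\cos^2(\varphi/2)}} .
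$$
Its only critical points are one nondegenerate maximum and one nondegenerate minimum. All the estimates above apply, but $M_0$ now has rank at most two. The degrees $N\ge4$ therefore contribute $O(m^{-2})$.

**Degree two.** This is the contribution $C_{A^{(2)}}(m)$ computed in [1]. The sum over $x$ forces the two momenta to be opposite. Pairs with opposite quasi-energies give a constant $D_A$. The other pairs give integrals with phase $\pm2m\omega$, whose stationary points are nondegenerate. At these points the two modes coincide, so the weight vanishes to second order. Thus $C_{A^{(2)}}(m)=D_A+O(m^{-3/2})$.

The odd part of an observable is negligible by Theorem 2, and we conclude:

**Theorem 3.** *For every traceless local $a$, as $m\to\infty$,*
$$
C_A(m)=C_{A^{(2)}}(m)+\frac{W_A}{m}+O(m^{-2})=D_A+\frac{W_A}{m}+O(m^{-3/2}).
$$
*For $\alpha\ne\beta$, the coefficient $W_A\ge0$ is given by (5.4) and (5.5), and it is strictly positive for $A=\sum_j\sigma^z_j\sigma^z_{j+1}$. For $\alpha=\beta$ it vanishes for every $A$.*

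Off the critical line, $W_A$ is a nonzero positive semidefinite quadratic form on the observables of any fixed interval of at least two sites. The $t^{-3/2}$ bound therefore holds only on a proper linear subspace of them. The slower tail comes from pairs of distinct momenta with equal group velocity, which bilinear observables do not detect.

## 6. Conclusion

The local observables of the kicked Ising chain show three kinds of relaxation. Bilinears follow the $t^{-3/2}$ law of [1]. Generic even observables relax as $1/t$, except on the critical line, where the $t^{-3/2}$ bound extends to all local observables. Odd observables have exactly computable correlations and share the Gaussian rate $\log(\Theta(u)/\Theta(0))$. The dynamics is thus mixing, faster than exponentially, on the whole odd sector, although the chain is integrable.

The asymptotic statements hold at fixed $\alpha$ and $\beta$, and we claim no uniformity near the critical line or in the static limit. Drives with more layers per period lead in general to spectral curves of higher genus. Whether their odd observables also share a single Gaussian rate remains open.

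## References

1. T. Prosen, Prog. Theor. Phys. Suppl. **139** (2000) 191; arXiv:nlin/0009031.
2. P. Suchsland, R. Moessner and P. W. Claeys, Phys. Rev. B **111** (2025) 014309; arXiv:2308.03851.
3. I. Vona, M. Mestyán and B. Pozsgay, *Exact real time dynamics with free fermions in disguise*, arXiv:2405.20832.
4. B. Bertini, P. Kos and T. Prosen, Phys. Rev. Lett. **123** (2019) 210601.
5. U. Brandt and K. Jacoby, Z. Phys. B **25** (1976) 181; **26** (1977) 245.
6. H. W. Capel and J. H. H. Perk, Physica A **87** (1977) 211; J. H. H. Perk and H. W. Capel, Physica A **89** (1977) 265.
7. J. H. H. Perk, Phys. Lett. A **79** (1980) 1 and 3; see also J. H. H. Perk and H. Au-Yang, arXiv:0901.1931.
8. A. Borodin and M. Duits, *Biased $2\times2$ periodic Aztec diamond and an elliptic curve*, arXiv:2203.11885.
9. A. B. J. Kuijlaars and M. Piorkowski, *Wiener–Hopf factorizations and matrix-valued orthogonal polynomials*, arXiv:2402.07706.
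10. T. Young, J. Lloyd and C. von Keyserlingk, *Breakdown of Fermi's Golden Rule in 1d systems at non-zero temperature*, arXiv:2508.00254.
11. E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge, 1927), Chs. 21 and 22.
12. R. J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic Press, 1982).
13. J. D. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Mathematics **352** (Springer, 1973).
14. L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorems 7.7.1 and 7.7.5.
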